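\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\numberwithin{equation}{section}

\begin{document}

\title[An energy proof for the insulated conductivity problem]{A short energy proof of the optimal gradient estimate for the insulated conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhao proved the optimal pointwise bound for the electric field between two nearly touching convex insulators in dimensions $n\geq3$. We derive their theorem from one elementary differential inequality for the Dirichlet energy, applied twice. The only regularity theory used is the classical estimate for the Neumann problem in a domain of unit size. We also give a short proof of the matching lower bound, and show that the parity assumption on the first eigenspace in that bound is always satisfied.
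\end{abstract}
\maketitle

\section{Introduction and main theorem}

The purpose of this paper is to give a short proof of the optimal gradient estimate of Li and Zhao \cite{LZ} for two adjacent convex insulators. Questions of this kind go back to the study of fiber composites in \cite{BASL}. Let $D\subset\bR^n$ be a bounded $C^2$ domain. Let $D_1,D_2\subset D$ be convex open sets of class $C^{2,\gamma}$, $0<\gamma<1$, which stay a fixed distance away from $\partial D$, and put $\varepsilon=\dist(D_1,D_2)>0$. The insulated conductivity problem is
\begin{equation}\label{global}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in }\widetilde\Omega:=D\setminus\overline{D_1\cup D_2},\\
\partial_\nu u&=0 &&\text{on }\partial D_1\cup\partial D_2,\\
u&=\varphi &&\text{on }\partial D,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the outer normal of $\widetilde\Omega$. One asks how fast $\nabla u$ can grow as $\varepsilon\to0$.

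For two disks in the plane the rate is $\varepsilon^{-1/2}$ \cite{AKL,AKLLL}, and Bao, Li and Yin \cite{BLY} showed that this is an upper bound in every dimension. For $n\ge3$ the true rate is smaller. This was shown by Yun \cite{Yun} on the segment joining two balls in $\bR^3$, by Li and Yang \cite{LY} in general, and by Weinkove \cite{We} with an explicit exponent for balls when $n\ge4$. Dong, Li and Yang found the optimal rate for a class of inclusions containing balls \cite{DLY}. For general strictly convex inclusions they identified the critical exponent and proved the estimate with any smaller exponent \cite{DLY2}. Li and Zhao \cite{LZ} reached the critical exponent itself; see also the survey \cite{DY}.

Two recent preprints approach the problem by the maximum principle. Chen \cite{Chen} treats two balls of equal radius. Ma \cite{Ma} states the estimate for general inclusions as well. The basic step there builds barriers for the spherical harmonic components of $u$ at fixed $(|x'|,x_n)$, a separation of variables which presupposes a rotationally symmetric gap.

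We keep the setting of \cite{LZ}. Write $x=(x',x_n)$ with $x'\in\bR^{n-1}$. For some $0<R_0<1$, the parts of $\partial D_1$ and $\partial D_2$ that face each other are
\[
\Gamma_+=\{x_n=\varepsilon+f(x'),\ |x'|<2R_0\},\qquad
\Gamma_-=\{x_n=g(x'),\ |x'|<2R_0\},
\]
where $f$ and $-g$ are convex $C^{2,\gamma}$ functions with
\begin{equation}\label{fg}
f(0')=g(0')=0,\qquad \nabla f(0')=\nabla g(0')=0,\qquad D^2(f-g)(0')>0 .
\end{equation}
Set
\[
\delta(x')=\varepsilon+f(x')-g(x'),\qquad
a(\xi)=\tfrac12\,\xi^t D^2(f-g)(0')\,\xi\quad(\xi\in\bS^{n-2}),
\]
and
\[
\Omega_r(z')=\{x:\ |x'-z'|<r,\ g(x')<x_n<\varepsilon+f(x')\},\qquad \Omega_r=\Omega_r(0').
\]

Let $\lambda_1$ be the first nonzero eigenvalue of $-\dv_{\xi}(a\nabla_\xi Y)=\lambda aY$ on $\bS^{n-2}$, that is,
\begin{equation}\label{rayleigh}
\lambda_1=\min\bigg\{\frac{\int_{\bS^{n-2}}a|\nabla_\xi Y|^2}{\int_{\bS^{n-2}}aY^2}:\ 0\ne Y\in H^1(\bS^{n-2}),\ \int_{\bS^{n-2}}aY=0\bigg\}.
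\end{equation}
The critical exponent of \cite{DLY2} is the positive root of $\alpha^2+(n-1)\alpha=\lambda_1$:
\begin{equation}\label{alpha}
\alpha=\alpha(\lambda_1)=\frac{-(n-1)+\sqrt{(n-1)^2+4\lambda_1}}{2}.
\end{equation}
For a constant weight $\lambda_1=n-2$. In general
\begin{equation}\label{lambdabounds}
(n-2)\,\frac{\min a}{\max a}\le\lambda_1\le n-2,
\end{equation}
so $0<\alpha<1$. The first inequality follows by comparison with the constant weight. For the second, note that the coordinates $\xi_j$ are admissible in \eqref{rayleigh} because $a$ is even, and that $\sum_j|\nabla_\xi\xi_j|^2=(n-2)\sum_j\xi_j^2$.

The main theorem concerns the local problem
\begin{equation}\label{local}
\Delta u=0\quad\text{in }\Omega_{2R_0},\qquad \partial_\nu u=0\quad\text{on }\Gamma_+\cup\Gamma_- .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{upper}
Let $n\ge3$ and $0<\varepsilon<1$, and let $f,g$ be as above. Every solution $u\in H^1(\Omega_{2R_0})$ of \eqref{local} satisfies
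\begin{equation}\label{main}
|\nabla u(x)|\le C\|u\|_{L^\infty(\Omega_{2R_0})}\,(\varepsilon+|x'|^2)^{\frac{\alpha(\lambda_1)-1}{2}}\qquad\text{for all }x\in\Omega_{R_0},
\end{equation}
where $C$ depends only on $n$, $R_0$, $\gamma$, $\|f\|_{C^{2,\gamma}}$, $\|g\|_{C^{2,\gamma}}$ and $\|\ln a\|_{L^\infty(\bS^{n-2})}$.
\end{theorem}

\begin{remark}
The proof in \cite{LZ} starts from the almost optimal estimate of \cite{DLY2} and improves it. It splits the vertical average of $u$ into five parts, which are controlled by an eigenfunction expansion, a barrier and weighted Moser iterations. It also needs a bound for $\partial_nu$, and it returns to $\nabla u$ by repeated reflection and the Li--Nirenberg estimates \cite{LN} for piecewise H\"older coefficients.

None of these steps occurs here. Fix a point $z$ and let $\rho=(\varepsilon+|z'|^2)^{1/2}$. Between the scales $1$ and $\rho$, the thickness $\delta$ is almost homogeneous of degree $2$ about $0'$. Between the scales $\rho$ and $\rho^2$, it is almost homogeneous of degree $0$ about $z'$. A single energy estimate, Proposition \ref{decay}, covers both ranges. Its error terms are integrable with respect to $dr/r$, so nothing is lost in the exponent. At the scale $\rho^2$ the region is no longer thin, and classical estimates apply.
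\end{remark}

Away from the neck the classical estimates are uniform in $\varepsilon$, and $|u|\le\max|\varphi|$ by the maximum principle. This gives the global form of the theorem.

\begin{corollary}[{\cite[Corollary 1.3]{LZ}}]
For $n\geq3$ and $0<\varepsilon<1$, the solution of \eqref{global} satisfies
\[
\|\nabla u\|_{L^\infty(\widetilde\Omega)}\le C\|\varphi\|_{C^2(\partial D)}\,\varepsilon^{\frac{\alpha(\lambda_1)-1}{2}},
\]
with $C$ independent of $\varepsilon$ and $\varphi$.
\end{corollary}

The next theorem shows that the exponent is sharp. It plays no part in the proof of Theorem \ref{upper}.

\begin{theorem}\label{lower}
Let $n\geq3$. Assume in addition that $f,g\in C^3$, and that $D$, $D_1$ and $D_2$ are symmetric in each of $x_1,\dots,x_{n-1}$. Then for some $j$ the eigenspace of $\lambda_1$ contains a nonzero function that is odd in $\xi_j$. For every such $j$, the solution of \eqref{global} with $\varphi=x_j$ satisfies
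\[
\|\nabla u\|_{L^\infty(\widetilde\Omega)}\ge\frac1C\,\varepsilon^{\frac{\alpha(\lambda_1)-1}{2}}\qquad\text{for }0<\varepsilon<\frac1C,
\]
where $C$ depends only on $n$, $R_0$, $\|f\|_{C^3}$, $\|g\|_{C^3}$, $\|\ln a\|_{L^\infty(\bS^{n-2})}$ and $\operatorname{diam}D$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.4]{LZ} the existence of an odd eigenfunction is a hypothesis. It was verified in \cite{DLY2} for $n=3$ and for Hessians close to a multiple of the identity, which gives \cite[Theorems 1.5 and 1.6]{LZ}. Theorem \ref{lower} gives the same conclusion for every $n\ge3$ and every positive definite $M=D^2(f-g)(0')$. Indeed, rotate so that $M=\operatorname{diag}(\mu_1,\dots,\mu_{n-1})$, let $D$ be the ball of radius $5$ about the origin, and for small $c>0$ take
\[
D_2=\Big\{\sum_{i<n}\frac{\mu_ix_i^2}{2c}+\frac{(x_n+c)^2}{c^2}<1\Big\},\qquad D_1=D_2+(0',2c+\varepsilon).
\]
\end{remark}

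The idea behind Proposition \ref{decay} is classical. Estimating growth by a differential inequality and an eigenvalue of the cross-section is the method of Carleman \cite{Ca}; see Friedland and Hayman \cite{FH}, and, for the Dirichlet energy, Piccinini and Spagnolo \cite{PS}. Correcting the energy by a boundary term so that a square appears in the derivative is familiar from the monotonicity formula of Weiss \cite{Weiss}. Energy decay followed by estimates at the scale of the gap was used for Dirichlet conditions in \cite{LLBY}, and the normalized vertical variable below is the usual one \cite{BLY,LY,DLY}. Our contribution is to observe that such an inequality holds for $u$ itself in the insulated gap, with the exact exponent, and that it suffices at all scales.

Section \ref{sec2} contains the energy estimate. Theorem \ref{upper} is proved in Section \ref{sec3}, and Theorem \ref{lower} in Section \ref{sec4}.

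\section{Estimates on the energy in narrow regions}\label{sec2}

From now on $B_r$ denotes a ball in $\bR^{n-1}$. We quote one standard fact. It is the local Schauder estimate for the Neumann problem, applied after subtracting the mean and using Poincar\'e's inequality; see \cite[Section 6.7]{GT} and \cite[Chapters 4 and 5]{Lieb}. It involves no small parameter.

\begin{lemma}\label{schauder}
Let $U=\{y:\ |y'|<1,\ g_0(y')<y_n<f_0(y')\}$, where $f_0$ and $g_0$ have $C^{2,\gamma}(B_1)$ norm at most $\Lambda$, and $f_0-g_0\ge1/\Lambda$. If $h\in H^1(U)$ is harmonic and $\partial_\nu h=0$ on the two graphs, then $h$ is $C^2$ up to the graphs over $B_{1/2}$, and
\[
\sup_{U\cap\{|y'|<1/2\}}|\nabla h|^2\le C(n,\gamma,\Lambda)\int_U|\nabla h|^2\,dy .
\]
\end{lemma}

In particular, a solution $u\in H^1(\Omega_{2R_0})$ of \eqref{local} is $C^2$ up to $\Gamma_\pm$, which justifies the computations below. Put
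\[
E(z',r)=\int_{\Omega_r(z')}|\nabla u|^2\,dx .
\]

\begin{proposition}\label{decay}
Let $b$ be a smooth positive function on $\bS^{n-2}$, and let $\lambda$ be given by \eqref{rayleigh} with $b$ in place of $a$. Let $m\ge0$ and $k=n-3+m$, and let $\beta$ be the positive root of $\beta^2+k\beta=\lambda$. Let $0<r_1\le r_2<2R_0-|z'|$. Suppose that, for some $K>0$,
\begin{equation}\label{hyp}
\Big|\frac{\delta}{b(\xi)r^m}-1\Big|+|\nabla f|+|\nabla g|+\frac{\delta}{r}
\le\eta(r):=K\Big[\Big(\frac{r_1}{r}\Big)^\gamma+\Big(\frac{r}{r_2}\Big)^\gamma\Big]
\end{equation}
at every point $x'=z'+r\xi$ with $r_1\le r\le r_2$ and $\xi\in\bS^{n-2}$. Then
\begin{equation}\label{concl}
E(z',r_1)\le C\Big(\frac{r_1}{r_2}\Big)^{k+2\beta}E(z',r_2),
\end{equation}
where $C$ depends only on $k$, $K$, $\gamma$ and positive upper and lower bounds for $\lambda$.
\end{proposition}

\begin{proof}
Write $E(r)=E(z',r)$. The constants in $O(\cdot)$ depend only on $k$ and the bounds for $\lambda$, and so does a small number $\eta_0\le\min\{1/2,\lambda^{-1/2}\}$, fixed in Step 2. Choose $L\ge1$ with $2KL^{-\gamma}\le\eta_0$. Then $\eta\le\eta_0$ on $I=[Lr_1,r_2/L]$. We may assume $r_2>2L^2r_1$, since otherwise \eqref{concl} follows from $E(r_1)\le E(r_2)$. In what follows $r\in I$.

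\textbf{Step 1.} We express $E$ and $E'$ as integrals over the fixed cylinder $\Sigma=\bS^{n-2}\times(0,1)$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Sigma,b\,d\xi\,dt)$. Define
\[
v(r,\xi,t)=u\big(x',g(x')+t\delta(x')\big),\qquad x'=z'+r\xi,
\]
and $w=v-c(r)$, where the number $c(r)$ is chosen so that $\langle w,1\rangle=0$. By the chain rule,
\begin{equation}\label{chain}
G:=\Big(v_r\,\xi+\frac{\nabla_\xi v}{r},\ \frac{v_t}{\delta}\Big)
=\nabla u+\partial_nu\,\big(t\nabla f+(1-t)\nabla g,\ 0\big).
\end{equation}
Thus $|G-\nabla u|\le\eta|\nabla u|\le2\eta|G|$. The area element of the lateral boundary $S_r$ of $\Omega_r(z')$ is
\[
dS=\delta\,r^{n-2}\,d\xi\,dt=(1+O(\eta))\,r^{k+1}\,b\,d\xi\,dt .
\]
Set
\[
H=r^k\|w\|^2,\qquad P=r^k\langle w,rv_r\rangle,\qquad Q=r^k\|rG\|^2 .
\]

Let $\hat w=\int_0^1w\,dt$. The functions $\hat w$ and $w-\hat w$ are orthogonal, and $\int_{\bS^{n-2}}b\hat w=0$. The definition of $\lambda$ and Poincar\'e's inequality on $(0,1)$ therefore give
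\[
\lambda\|w\|^2=\lambda\|\hat w\|^2+\lambda\|w-\hat w\|^2\le\|\nabla_\xi v\|^2+\lambda\|v_t\|^2 .
\]
Since $|rG|^2=(rv_r)^2+|\nabla_\xi v|^2+(r/\delta)^2v_t^2$ and $(r/\delta)^2\ge\eta_0^{-2}\ge\lambda$, it follows that
\begin{equation}\label{poincare}
Q\ge r^k\|rv_r\|^2+\lambda H .
\end{equation}
We also have
\begin{equation}\label{three}
rE'=Q+O(\eta)Q,\qquad rH'=kH+2P,\qquad E=P+O(\eta)Q .
\end{equation}
The first identity comes from $E'=\int_{S_r}|\nabla u|^2\,dS$. The second holds because $\langle w,c'(r)\rangle=0$. For the third, Green's formula and the Neumann condition give
\[
E=\int_{S_r}(u-c(r))\,\xi\cdot\nabla_{x'}u\,dS=P+O(\eta)\sqrt{HQ},
\]
and $H\le Q/\lambda$ by \eqref{poincare}.

\textbf{Step 2.} Consider the corrected energy
\[
W=E+\frac k2\,H\ \ge\ E .
\]
By \eqref{three}, \eqref{poincare} and the relation $\lambda-k\beta=\beta^2$,
\begin{align*}
rW'-(k+2\beta)W&=Q-2\beta P-k\beta H+O(\eta)Q\\
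&\ge r^k\|rv_r-\beta w\|^2-C\eta Q\ \ge\ -C\eta Q .
\end{align*}
Again by \eqref{three}, if $\eta_0$ is small enough,
\[
rW'=Q+kE+\frac{k^2}{2}H+O(\eta)Q\ge\frac Q2 .
\]
Together these give $(1+C\eta)\,rW'\ge(k+2\beta)W$, and hence
\[
rW'\ge(k+2\beta-C\eta)\,W\qquad\text{on }I.
\]
Since $\int_{r_1}^{r_2}\eta(r)\,dr/r\le2K/\gamma$, Gronwall's inequality yields
\begin{equation}\label{gronwall}
E(r_1)\le W(Lr_1)\le C\Big(\frac{r_1}{r}\Big)^{k+2\beta}W(r)\qquad\text{for all }r\in I .
\end{equation}

By the mean value theorem there is $r\in\big(\frac{r_2}{2L},\frac{r_2}{L}\big)\subset I$ with $rE'(r)\le2E(r_2)$. At this radius $H\le Q/\lambda\le CrE'(r)$, so $W(r)\le CE(r_2)$. Now \eqref{gronwall} gives \eqref{concl}.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec3}

In this section $C$ depends only on the quantities listed in Theorem \ref{upper}. By \eqref{lambdabounds}, these control $\lambda_1$ from above and below. For $x'=r\xi$ with $r<2R_0$ we have
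\begin{equation}\label{geom}
\begin{gathered}
|\delta-a(\xi)r^2|\le\varepsilon+Cr^{2+\gamma},\qquad |\nabla f|+|\nabla g|\le Cr,\\
C^{-1}(\varepsilon+r^2)\le\delta\le C(\varepsilon+r^2).
\end{gathered}
\end{equation}
These bounds follow from \eqref{fg} and Taylor's formula, except that Taylor's formula gives the lower bound for $\delta$ only when $r\le1/C$. That bound extends to larger $r$ because the convex function $f-g$ is nondecreasing along rays from $0'$.

\begin{proof}[Proof of Theorem \ref{upper}]
We may assume $\|u\|_{L^\infty(\Omega_{2R_0})}=1$. Testing \eqref{local} with $\zeta^2u$, where $\zeta=\zeta(x')$ is a cutoff function, gives $E(0',3R_0/2)\le C$. Fix $z\in\Omega_{R_0}$ and put
\[
\rho=(\varepsilon+|z'|^2)^{1/2}<2,\qquad\theta=\frac{R_0}{8},\qquad s=|z'|+\theta\rho,\qquad \ell=\frac{\theta\rho^2}{2}.
\]
Then $\ell\le\theta\rho\le s\le\min\{2\rho,\,5R_0/4\}$, and $\Omega_{\theta\rho}(z')\subset\Omega_s$.

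\textbf{Step 1. From the scale $1$ to the scale $\rho$.} Apply Proposition \ref{decay} with center $0'$ and
\[
b=a,\qquad m=2,\qquad r_1=s,\qquad r_2=3R_0/2 .
\]
Here $k=n-1$ and $\beta=\alpha$. Since $\varepsilon\le\rho^2\le Cs^2$, \eqref{geom} bounds the left side of \eqref{hyp} by $C(s^2/r^2+r^\gamma)$. So \eqref{hyp} holds with $K\le C$, and
\begin{equation}\label{first}
E(z',\theta\rho)\le E(0',s)\le C\rho^{\,n-1+2\alpha}.
\end{equation}

\textbf{Step 2. From the scale $\rho$ to the scale $\rho^2$.} If $|x'-z'|\le\theta\rho$, then $(\varepsilon+|x'|^2)^{1/2}$ lies between $\rho/2$ and $2\rho$. At such points \eqref{geom} gives
\begin{equation}\label{near}
C^{-1}\rho^2\le\delta\le C\rho^2,\qquad|\nabla f|+|\nabla g|\le C\rho,\qquad|\delta(x')-\delta(z')|\le C\rho|x'-z'| .
\end{equation}
Apply Proposition \ref{decay} with center $z'$ and
\[
b\equiv\delta(z'),\qquad m=0,\qquad r_1=\ell,\qquad r_2=\theta\rho .
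\]
Here $\lambda=n-2$, $k=n-3$ and $\beta=1$. By \eqref{near}, the left side of \eqref{hyp} is at most
\[
C\Big(\frac r\rho+\rho+\frac{\rho^2}{r}\Big)\le C\Big(\frac r\rho+\frac{\rho^2}{r}\Big)\le C\Big(\frac{r}{r_2}+\frac{r_1}{r}\Big).
\]
So \eqref{hyp} again holds with $K\le C$. Using \eqref{first}, we obtain
\begin{equation}\label{second}
E(z',\ell)\le C\rho^{\,n-1}E(z',\theta\rho)\le C\rho^{\,2n-2+2\alpha}.
\end{equation}

\textbf{Step 3. The scale $\rho^2$.} By \eqref{near}, the dilation $y=(x-z)/\ell$ maps $\Omega_\ell(z')$ onto a domain as in Lemma \ref{schauder}, with $\Lambda\le C$. Hence, by \eqref{second},
\[
|\nabla u(z)|^2\le C\ell^{-n}E(z',\ell)\le C\rho^{\,2\alpha-2},
\]
which is \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec4}

In this section the constants depend only on the quantities listed in Theorem \ref{lower}. By symmetry, $a$ is even in each $\xi_j$. We first prove the assertion about the eigenspace, using the classical Liouville substitution $Y\mapsto\sqrt a\,Y$.

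\begin{lemma}\label{odd}
For some $j$, the eigenspace of $\lambda_1$ contains a nonzero function that is odd in $\xi_j$. For every such $j$ it contains a function $Y$ with
\begin{equation}\label{Y}
\xi_jY\ge0,\qquad\|Y\|_{C^1(\bS^{n-2})}\le C,\qquad c_0:=\int_{\bS^{n-2}}a\,\xi_jY\ge\frac1C .
\end{equation}
\end{lemma}

\begin{proof}
Integrals and derivatives are taken on $\bS^{n-2}$. Let $p=\sqrt a$. The function $r\xi\mapsto rp(\xi)$ is a norm on $\bR^{n-1}$. It is therefore convex, hence subharmonic, which means that $\Delta p+(n-2)p\ge0$. For smooth $V$, integration by parts gives
\begin{equation}\label{liouville}
\int a|\nabla V|^2=\int|\nabla(pV)|^2+\int V^2p\,\Delta p\ \ge\ \int|\nabla(pV)|^2-(n-2)\int aV^2 .
\end{equation}

Let $Y$ be an eigenfunction for $\lambda_1$, and suppose that it is even in every $\xi_j$. Take $V=Y-c$, with the constant $c$ chosen so that $\int pV=0$. Then $pV$ is orthogonal to the spherical harmonics of degrees $0$ and $1$, so $\int|\nabla(pV)|^2\ge2(n-1)\int aV^2$. From \eqref{liouville} and $\int aY=0$ we get
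\[
\lambda_1\int aY^2=\int a|\nabla V|^2\ge n\int a(Y-c)^2\ge n\int aY^2,
\]
contrary to \eqref{lambdabounds}. So for some $j$ the part of $Y$ that is odd in $\xi_j$ is nonzero, and it is again an eigenfunction.

Now let $Y$ be any eigenfunction for $\lambda_1$ that is odd in $\xi_j$, with $\int aY^2=1$. The function $\operatorname{sgn}(\xi_j)|Y|$ is admissible in \eqref{rayleigh} and has the same quotient, so it is also an eigenfunction. We may thus assume $\xi_jY\ge0$. Elliptic estimates on the sphere give $\|Y\|_{C^1}\le C$. Splitting the sphere at $|\xi_j|=\tau$, we find $1=\int aY^2\le C\tau+Cc_0/\tau$. A small fixed $\tau$ gives $c_0\ge1/C$.
\end{proof}

As in \cite{DLY,DLY2,LZ}, we compare $u$ with $x_j$ and project its vertical average onto $Y$. A single test function then replaces the decomposition used in \cite{LZ}.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $Y$ be as in \eqref{Y}, and define
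\[
\bar u(x')=\int_0^1u\big(x',g(x')+t\delta(x')\big)\,dt,\qquad
U(r)=\int_{\bS^{n-2}}a(\xi)\,\bar u(r\xi)\,Y(\xi)\,d\xi .
\]

\textbf{Step 1.} By uniqueness, $u$ is odd in $x_j$. The inclusions are convex and symmetric, so $x_j\nu_j\le0$ on their boundaries. The function $\psi=(x_j-u)^+\mathbf 1_{\{x_j>0\}}$ belongs to $H^1(\widetilde\Omega)$ and vanishes on $\partial D$, and
\[
\int_{\widetilde\Omega}|\nabla\psi|^2=\int_{\widetilde\Omega}\nabla(x_j-u)\cdot\nabla\psi=\int_{\partial D_1\cup\partial D_2}\nu_j\psi\le0 .
\]
Thus $u\ge x_j$ where $x_j>0$, and $u\le x_j$ where $x_j<0$. By \eqref{Y},
\begin{equation}\label{Ulow}
U(r)\ge c_0r\qquad\text{for }0<r\le R_0 .
\end{equation}

\textbf{Step 2.} We claim that
\begin{equation}\label{compare}
\big|s^{-\alpha}U(s)-R^{-\alpha}U(R)\big|\le C_1\Big(\frac{\varepsilon}{s^2}+R\Big)\qquad\text{for }0<s<R\le R_0 .
\end{equation}
Write $x'=r\xi$ and $J(x')=\int_{g}^{\varepsilon+f}\nabla_{x'}u\,dx_n$. Theorem \ref{upper} and the maximum principle give $|\nabla u|\le Cr^{\alpha-1}$ in $\Omega_{R_0}$. Averaging \eqref{chain} in $t$, we get $|\nabla\bar u-J/\delta|\le Cr^{\alpha}$. Since $f,g\in C^3$, we also have $|\delta-ar^2|\le\varepsilon+Cr^3$. Hence
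\begin{equation}\label{flux}
|ar^2\nabla\bar u-J|\le C(\varepsilon+r^3)\,r^{\alpha-1}.
\end{equation}

Let $\kappa=n-1+2\alpha$, and on $B_R$ put
\[
\chi(r)=r^\alpha\big(\max\{r,s\}^{-\kappa}-R^{-\kappa}\big),\qquad\Phi(x')=\chi(r)Y(\xi).
\]
Then $|\nabla\Phi|\le Cr^{\alpha-1}\max\{r,s\}^{-\kappa}$ and $\Phi\in H^1_0(B_R)$. Testing \eqref{local} with $\Phi$, extended by zero, gives $\int_{B_R}J\cdot\nabla\Phi\,dx'=0$.

For $r\ne s$ the function $\chi$ solves $(r^n\chi')'=\lambda_1r^{n-2}\chi$, because $r^\alpha$ and $r^{\alpha-\kappa}$ do. Using the equation for $Y$, and then integrating by parts on $(0,s)$ and on $(s,R)$, we find
\begin{align*}
\int_{B_R}ar^2\nabla\bar u\cdot\nabla\Phi\,dx'
&=\int_0^R\big(r^nU'\chi'+\lambda_1r^{n-2}U\chi\big)\,dr\\
&=\kappa\big(s^{-\alpha}U(s)-R^{-\alpha}U(R)\big).
\end{align*}
By \eqref{flux}, the absolute value of the left side is at most
\[
C\int_0^R(\varepsilon+r^3)\,r^{\kappa-3}\max\{r,s\}^{-\kappa}\,dr\le C\Big(\frac{\varepsilon}{s^2}+R\Big),
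\]
where we used $\kappa-2\ge2\alpha\ge1/C$. This proves \eqref{compare}.

\textbf{Step 3.} Fix $R\le R_0$ so small that $C_1R\le\frac14c_0R^{1-\alpha}$. Then fix $N$ so large that $C_1N^{-2}\le\frac14c_0R^{1-\alpha}$. If $\varepsilon<(R/N)^2$, we may take $s=N\sqrt\varepsilon$ in \eqref{compare}, and \eqref{Ulow} gives
\[
s^{-\alpha}U(s)\ge\tfrac12c_0R^{1-\alpha}\ge\frac1C .
\]
On the other hand $\bar u(0')=0$, so $U(s)\le Cs\|\nabla u\|_{L^\infty(\Omega_s)}$ by \eqref{chain}. Therefore
\[
\|\nabla u\|_{L^\infty(\Omega_s)}\ge\frac1C\,s^{\alpha-1}\ge\frac1C\,\varepsilon^{\frac{\alpha-1}{2}} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKLLL} H. Ammari, H. Kang, H. Lee, J. Lee and M. Lim, \emph{Optimal estimates for the electric field in two dimensions}, J. Math. Pures Appl. \textbf{88} (2007), 307--324.

\bibitem{AKL} H. Ammari, H. Kang and M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. \textbf{332} (2005), 277--286.

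\bibitem{BASL} I. Babu\v{s}ka, B. Andersson, P. J. Smith and K. Levin, \emph{Damage analysis of fiber composites. I. Statistical analysis on fiber scale}, Comput. Methods Appl. Mech. Engrg. \textbf{172} (1999), 27--77.

\bibitem{BLY} E. S. Bao, Y. Y. Li and B. Yin, \emph{Gradient estimates for the perfect and insulated conductivity problems with multiple inclusions}, Comm. Partial Differential Equations \textbf{35} (2010), 1982--2006.

\bibitem{Ca} T. Carleman, \emph{Sur une in\'egalit\'e diff\'erentielle dans la th\'eorie des fonctions analytiques}, C. R. Acad. Sci. Paris \textbf{196} (1933), 995--997.

\bibitem{Chen} S. Chen, \emph{The maximum principle and optimal gradient estimates of solutions to the insulated conductivity problem}, arXiv:2611.06016.

\bibitem{DLY} H. Dong, Y. Y. Li and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, J. Eur. Math. Soc., doi:10.4171/JEMS/1432; arXiv:2110.11313.

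\bibitem{DLY2} H. Dong, Y. Y. Li and Z. Yang, \emph{Gradient estimates for the insulated conductivity problem: the non-umbilical case}, J. Math. Pures Appl. \textbf{189} (2024); arXiv:2203.10081.

\bibitem{DY} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{FH} S. Friedland and W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. \textbf{51} (1976), 133--161.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{LLBY} H. G. Li, Y. Y. Li, E. S. Bao and B. Yin, \emph{Derivative estimates of solutions of elliptic systems in narrow regions}, Quart. Appl. Math. \textbf{72} (2014), 589--596.

\bibitem{LZ} H. G. Li and Y. Zhao, \emph{Optimal gradient estimates for the insulated conductivity problem with general convex inclusions case}, arXiv:2404.17201.

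\bibitem{LN} Y. Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. \textbf{56} (2003), 892--925.

\bibitem{LY} Y. Y. Li and Z. Yang, \emph{Gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, Math. Ann. \textbf{385} (2023), 1775--1796.

\bibitem{Lieb} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, 2013.

\bibitem{Ma} L. Ma, \emph{A simple proof for the insulated conductivity problem and application to flat boundaries}, arXiv:2604.17314.

\bibitem{PS} L. C. Piccinini and S. Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{26} (1972), 391--402.

\bibitem{We} B. Weinkove, \emph{The insulated conductivity problem, effective gradient estimates and the maximum principle}, Math. Ann. \textbf{385} (2023), 1--16.

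\bibitem{Weiss} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. \textbf{138} (1999), 23--50.

\bibitem{Yun} K. Yun, \emph{An optimal estimate for electric fields on the shortest line segment between two spherical insulators in three dimensions}, J. Differential Equations \textbf{261} (2016), 148--188.

\end{thebibliography}

\end{document}
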